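\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Contractible graphs with a given minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $H$ is \emph{contractible} if every $H$-scheme, in the sense of K\"undgen, Pelsmajer and Ramamurthi, contains a rooted $H$-minor. We show that a connected graph with minimum degree at least 4 and at least 7 vertices is contractible if and only if it is bipartite. The same holds for every connected triangle-free graph that has a subgraph of minimum degree at least 3. The proofs rest on two new families of non-contractible graphs, each member of which has only one odd cycle.
\end{abstract}

\section{Introduction}

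Coloring arguments often supply paths between prescribed vertices of a graph when what is needed is a minor rooted at those vertices. K\"undgen, Pelsmajer and Ramamurthi~\cite{KPR} asked when the paths alone suffice, and introduced the following notion.

\begin{definition}
Let $V(H)\subseteq V(G)$, and call the vertices of $H$ \emph{roots}. An \emph{$H$-scheme} in $G$ consists of a $u,v$-path $P_{uv}$ for each $uv\in E(H)$, such that no path has a root as an internal vertex, and all paths through any one vertex have a common end. The graph $H$ is \emph{contractible} if every graph with an $H$-scheme has a rooted $H$-minor.
\end{definition}

The contractible graphs listed in~\cite[Corollary~7.1]{KPR} have only edges and triangles as nontrivial blocks, except that each component may have one block that is a cycle, $K_4$, $K_{1,1,2}$, $K_{1,1,3}$ or $K_{2,3}$. In the other direction, that paper excludes certain graphs with two long odd cycles, and deduces that contractible graphs are 6-colorable.

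Kriesell and Mohr~\cite{KM} studied the same property in the language of Kempe chains, under the name \emph{property}~$(*)$; see~\cite{Yu} for a recent application. Their result closest to ours is that a connected non-bipartite $d$-regular graph with $d\ge3$ and girth at least 5 is not contractible. We obtain an exact characterization under much weaker hypotheses.

\begin{theorem}\label{main}
Let $H$ be a connected graph such that
\begin{enumerate}
\item $H$ has minimum degree at least 4 and at least 7 vertices, or
\item $H$ is triangle-free and has a subgraph of minimum degree at least 3.
\end{enumerate}
Then $H$ is contractible if and only if $H$ is bipartite.
\end{theorem}

The first part decides all connected graphs of minimum degree at least 4 except five: $K_5$, and $K_6$ with a possibly empty matching removed. We do not settle these five. Odd cycles show that the number 3 in the second part is best possible.

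The main difficulty is that $H$ may have cut-vertices and bridges. Even with large minimum degree it can have just one odd cycle, which may be a triangle, and then none of the forbidden subgraphs in~\cite{KPR,KM} occurs. We show that a bipartite block can obstruct an odd cycle that is arbitrarily far away from it.

Section~\ref{def-sec} fixes terminology, and Section~\ref{bip-sec} treats bipartite graphs. In Section~\ref{tail-sec} we analyze a scheme for a bipartite graph attached at a cut-vertex. We use it in Section~\ref{five-sec} to obtain the new forbidden subgraphs (Theorems~\ref{long} and~\ref{triangle}). Section~\ref{degree-sec} completes the proof of Theorem~\ref{main}, and Section~\ref{question-sec} lists what remains open.

\section{Definitions and observations}\label{def-sec}

Graphs are finite and simple, and the length of a path is its number of edges. An odd cycle is \emph{long} if it is not a triangle. A \emph{Theta graph} consists of three internally disjoint paths between two \emph{branch vertices}. It is \emph{odd} if all three paths have odd length, and \emph{skewed} if exactly two do. An \emph{ear} of a subgraph $F$ is a path with distinct ends in $F$ and with no internal vertex or edge in $F$.

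A rooted $H$-minor in $G$ is given by disjoint connected sets $C_v\ni v$, one for each root, with an edge between $C_u$ and $C_v$ whenever $uv\in E(H)$. We say that $v$ \emph{owns} the vertices of $C_v$. Whenever such a minor is given, we fix for each edge $uv$ of $H$ a $u,v$-path $Q_{uv}$ made of a path in $C_u$ followed by a path in $C_v$. We call it a \emph{route}, and an \emph{$F$-route} if $uv\in E(F)$. Every vertex of a route is owned by one of its ends, so disjoint edges have disjoint routes.

We call a scheme \emph{colored} if the union of its paths has a proper coloring by $V(H)$ in which each root is its own color and each $P_{uv}$ uses only the colors $u$ and $v$. Any family of $u,v$-paths colored in this way is a scheme, even if the coloring is not proper.

We need the following results from~\cite{KPR}, where they are Lemmas~2.2 and~3.3, Corollary~7.8 and Theorem~7.10.

\begin{theorem}[\cite{KPR}]\label{known}\
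\begin{enumerate}
\item Contractibility is inherited by subgraphs.
\item A graph with an $H$-scheme has a rooted minor with a colored $H$-scheme.
\item In a connected contractible graph, any two long odd cycles share at least two vertices.
\item No triangle-free skewed Theta graph is contractible.
\end{enumerate}
\end{theorem}

We also use the structure of graphs without long odd cycles.

\begin{theorem}[see Maffray~\cite{Ma}]\label{maffray}
A 2-connected graph with no long odd cycle is bipartite, $K_4$, or $K_{1,1,n}$ for some $n\ge1$.
\end{theorem}

Odd Theta graphs are bipartite, with parts of equal size. They will be useful because of the next observation.

\begin{lemma}\label{cover}
Let $\Theta$ be an odd Theta graph with parts $A,B$. Suppose that $h:V(\Theta)\to\{0,1,2,\dots\}$ has sum at most $|A|$, and $h(x)+h(y)\ge1$ for each edge $xy$. Then $h$ is 1 on one part and 0 on the other.
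\end{lemma}

\begin{proof}
Every edge of $\Theta$ lies in a perfect matching. Summing over that matching shows that $h(x)+h(y)=1$ for every edge $xy$. The claim follows since $\Theta$ is connected.
\end{proof}

\section{Contracting bipartite graphs}\label{bip-sec}

We recall the statement of the next theorem, and the idea of proving it by matroid union, from informal online notes on Hadwiger's conjecture for which we have no citable reference. We claim no originality for it, and give a full proof.

The matroid union theorem (see~\cite[Chapter~42]{Sch}) concerns matroids on a set $Y$ with rank functions $r_a$. It says that the largest total size of disjoint sets $Y_a$, each independent in its own matroid, is
\[
\min_{Z\subseteq Y}\Bigl(|Y\setminus Z|+\sum_a r_a(Z)\Bigr).
\]

\begin{theorem}\label{bipartite}
Bipartite graphs are contractible.
\end{theorem}

\begin{proof}
Let $H$ have parts $A,B$. Let $G$ be a graph with an $H$-scheme and no rooted $H$-minor, with as few vertices as possible. By Theorem~\ref{known}.2 we may assume that the scheme is colored and that every non-root lies on one of its paths. Let $X$ be the set of non-roots with colors in $B$. By symmetry, at most $|X|$ non-roots have colors in $A$. Then $X\ne\emptyset$, as otherwise $H\subseteq G$.

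For $a\in A$, define a multigraph $J_a$ on the vertices of color $a$. Whenever $x\in X$ lies on a path $P_{ab}$, join its two neighbors on that path by an edge labeled $x$. Each label occurs at most once in $J_a$, and $J_a$ is connected. View the cycle matroid of $J_a$ as a matroid on $X$ in which unused labels are loops. Let $r_a$ be its rank function, and let $r=\sum_a r_a$. Then $r(X)$ counts the non-roots with colors in $A$, so $r(X)\le|X|$.

Choose a minimal nonempty $Y\subseteq X$ with $r(Y)\le|Y|$. Each proper subset $Z$ of $Y$ satisfies $|Y\setminus Z|+r(Z)\ge|Y|\ge r(Y)$. By matroid union there are disjoint sets $Y_a\subseteq Y$ such that $Y_a$ is a basis of $Y$ in the matroid of $J_a$.

Each tree formed by $Y_a$ in $J_a$, together with its labels, is a connected subset of $G$. These subsets are pairwise disjoint, and one arising from $J_a$ contains no root other than $a$. Contract each to a vertex of color $a$, and delete the remaining vertices of $Y$. If $x\in Y$ lies on $P_{ab}$, then its two neighbors on $P_{ab}$ have been identified, since $Y_a$ spans $Y$. So there is still an $a,b$-path with colors in $\{a,b\}$ for each edge $ab$. We have found an $H$-scheme in a smaller rooted minor of $G$, a contradiction.
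\end{proof}

\section{A lemma on tails}\label{tail-sec}

\begin{definition}
A \emph{tail at $u$} is a graph $\Gamma$ consisting of an odd Theta graph $\Theta$ and a path from $u$ to a vertex $v$ of $\Theta$ that meets $\Theta$ only in $v$. We allow $u=v$.
\end{definition}

We define a colored $\Gamma$-scheme, and denote the union of its paths by $G_\Gamma$. Each vertex $w$ of the $u,v$-path receives two non-roots $w_1,w_2$ of color $w$, called its \emph{ports}. For an edge $wz$ of this path we use the \emph{standard path}
\[
P_{wz}=w\,z_1\,w_2\,z_2\,w_1\,z .
\]
Next, partition the edges of $\Theta$ at $v$ into nonempty sets $E_1,E_2$. Take a copy of $\Theta$, writing $w'$ for the copy of $w$. Split $v'$ into the two ports $v_1,v_2$, so that $v_i$ receives the copies of the edges in $E_i$. Call the result $\Theta^*$. If an edge $xy$ of $\Theta$ corresponds to the edge $x^*y^*$ of $\Theta^*$, let $P_{xy}=x\,y^*x^*y$.

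Now suppose that $H=H_0\cup\Gamma$, where $H_0$ and $\Gamma$ share only $u$. Let $G=G_0\cup G_\Gamma$, where $G_0$ is the union of a colored $H_0$-scheme and meets $G_\Gamma$ exactly in the stable set $\{u,u_1,u_2\}$. The other vertices of $G_\Gamma$ are \emph{inside}, and the other vertices of $G_0$ are \emph{outside}.

\begin{definition}
Given a rooted $H$-minor in $G$, we call $\Gamma$
\begin{enumerate}
\item \emph{passive} if a root in $\Gamma-u$ owns $u_1$ or $u_2$, and no $H_0$-route has a vertex inside;
\item \emph{active} if a root in $\Gamma$ owns $u_1$, and some $\Gamma$-route has a vertex outside.
\end{enumerate}
\end{definition}

An active tail has a \emph{detour}: a path in $G_0$ that joins two of $u,u_1,u_2$, has its internal vertices outside, and is owned entirely by roots in $\Gamma$. A detour has at least one internal vertex.

\begin{lemma}\label{tail}
For every rooted $H$-minor in $G$, the tail $\Gamma$ is passive or active.
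\end{lemma}

\begin{proof}
We use induction on the length of the $u,v$-path. Suppose first that it has a first edge $uz$. Apply the induction hypothesis to the tail $\Gamma'=\Gamma-u$ at $z$, with $H_0+uz$ and $G_0\cup P_{uz}$ in place of $H_0$ and $G_0$.

If $\Gamma'$ is passive, then $Q_{uz}$ lies in $G_0\cup P_{uz}$ and misses $z_1$ or $z_2$. So it uses an edge of $G_0$. It also contains $u_1$, the only neighbor of $z$ in $G_0\cup P_{uz}$. Hence $\Gamma$ is active.

If $\Gamma'$ is active, then its detour contains $u_1$ or $u_2$. This port and $z_1$ are owned by roots in $\Gamma-u$. An $H_0$-route with a vertex inside $G_\Gamma$ would have to enter and leave through the other port and $u$. This is impossible, as $z_1$ is the only neighbor of $u$ in $G_\Gamma$. Hence $\Gamma$ is passive.

It remains to treat $\Gamma=\Theta$ and $u=v$. Let $A,B$ be the parts of $\Theta$, with $u\in A$, and let $A^*,B^*$ be the corresponding parts of $\Theta^*$. Thus $|A^*|=|A|+1$ and $|B^*|=|A|$. In $G_\Gamma$, the neighbors of roots in $A$ lie in $B^*$, and the neighbors of roots in $B$ lie in $A^*$. Write $d(m)$ for the degree of $m\in A^*$ in $\Theta^*$. This is also the number of roots in $B$ adjacent to $m$, and
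\begin{equation}\label{sum}
\sum_{m\in A^*}d(m)=|E(\Theta)|.
\end{equation}
Suppose that $\Gamma$ is not active. Then one of the following two cases occurs, and we show in each that $\Gamma$ is passive. Throughout, $\{i,j\}=\{1,2\}$.

\medskip\noindent
\emph{Case 1: some port $u_i$ lies on no $\Theta$-route.}
Every $\Theta$-route meets $A^*\setminus\{u_i\}$. Apply Lemma~\ref{cover} to the number of vertices of this set owned by each root. Then every root $w$ in one part owns exactly one such vertex $m(w)$, and the roots in the other part own none.

If the first part is $A$, then for each $x\in A$ the vertex $m(x)$ is adjacent to all neighbors of $x$ in $\Theta$. By~\eqref{sum} we get $|E(\Theta)|\le|E(\Theta)|-d(u_i)$, which is false. So the first part is $B$, and $m(y)$ is the neighbor of $y$ on every route ending at $y\in B$. In particular $u_j=m(y_0)$ for some $y_0\in B$, and $uy_0\in E_j$.

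Consider an edge $xy\ne uy_0$ with $x\in A$ and $y\in B$. The route $Q_{xy}$ contains no vertex of $A^*$ except $m(y)$. It contains at most one of $u,u_1,u_2$, so it stays in $G_\Gamma$. Therefore
\begin{equation}\label{shape}
Q_{xy}=x\,t\,m(y)\,y\quad\text{for some }t\in B^*.
\end{equation}

It remains to show that no $H_0$-route has a vertex inside. Such a route avoids $A^*\setminus\{u_i\}$, so it has a subpath $u\,y_1'\,u_i$ with $uy_1\in E_i$. A perfect matching containing $uy_1$ avoids $uy_0$, so by~\eqref{shape} its routes cover $B^*$. The owner of $y_1'$ thus lies in both $\Theta$ and $H_0$, and must be $u$. Now every edge of $\Theta$, including $uy_0$, has an end that owns a vertex of $B^*$. By Lemma~\ref{cover}, each $x\in A$ owns exactly one vertex $t(x)$ of $B^*$, and $t=t(x)$ in~\eqref{shape}.

Let $\varphi(x)$ be the color of $t(x)$ for $x\in A$, and let $\varphi(y)$ be the color of $m(y)$ for $y\in B$. Then $\varphi$ is a permutation of $V(\Theta)$ that sends each vertex to a neighbor. It sends the edge $uy_0$ to $y_1u$, and by~\eqref{shape} it sends every other edge to an edge. So $\varphi$ is an automorphism without fixed points, and it interchanges the two branch vertices. However, $\varphi(y_0)=u$ and $\varphi(u)=y_1\ne y_0$. Hence the orbit of $u$ has at least three elements and traces a cycle of $\Theta$. This cycle contains a branch vertex, whose orbit has two elements, a contradiction.

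\medskip\noindent
\emph{Case 2: both ports lie on $\Theta$-routes, and all $\Theta$-routes lie in $G_\Gamma$.}
It suffices to show that $u$ owns neither port, since then no $H_0$-route can get inside. Suppose that $u$ owns $u_i$. A $\Theta$-route through $u_i$ starts at $u$, and its second vertex lies in $B^*\cap C_u$. Every $\Theta$-route meets $B^*$, so by Lemma~\ref{cover} each $x\in A$ owns exactly one vertex $t(x)$ of $B^*$. Consequently every $\Theta$-route has the form
\[
Q_{xy}=x\,t(x)\,m\,y\qquad(x\in A,\ y\in B,\ m\in A^*).
\]
We say that $m$ \emph{serves} $xy$. Note that $t(u)=y_1'$ for some $uy_1\in E_i$.

All edges served by $m$ are incident with its owner. If the owner is in $A$, they determine distinct roots $y$ adjacent to $m$. If it is in $B$, they determine distinct vertices $t(x)$ adjacent to $m$. So $m$ serves at most $d(m)$ edges, and by~\eqref{sum} it serves exactly $d(m)$. In particular, if $u$ owns $m$, then $m$ serves $uy$ for every $y\in B$ adjacent to $m$. Thus $u_i$ serves $uy_1$.

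The port $u_j$ serves some edge. Let $y_0$ be its end in $B$, so that $uy_0\in E_j$. The vertex serving $uy_0$ is adjacent to $y_1'$ and to $y_0$, so it is neither $u_j$ nor $u_i$. Hence it is $x'$ for some common neighbor $x\ne u$ of $y_0$ and $y_1$. If $u$ owned $x'$, then $x'$ would also serve $uy_1$. So $y_0$ owns $x'$, and $x'$ serves at least two edges at $y_0$. Since $u_j$ serves another, $y_0$ has degree 3 in $\Theta$.

Finally, the vertex serving $xy_1$ is owned by $x$ or $y_1$, so it differs from $u_i$ and $x'$. All three are adjacent to $y_1$, which therefore also has degree 3. This is a contradiction, because $B$ contains only one branch vertex.
\end{proof}

\section{Colored schemes with paths of length five}\label{five-sec}

The counterexamples in~\cite{KPR,KM} come from Mycielski's construction and use paths of length 3. On the odd cycle we use paths of length 5, which amounts to adding a layer as in the generalized Mycielski construction.

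\begin{theorem}\label{long}
If a connected graph contains a long odd cycle and an odd Theta graph that share at most one vertex, then it is not contractible.
\end{theorem}

\begin{proof}
By Theorem~\ref{known}.1 it suffices to consider $H=C\cup\Gamma$, where $C$ is a cycle of length $2k+1\ge5$ and $\Gamma$ is a tail at $u$ meeting $C$ only in $u$. Give each vertex of $C$ two ports, and let $G_0$ be the union of the standard paths for the edges of $C$. Call the ports $w_1$ \emph{first} and the ports $w_2$ \emph{second}. In $G_0$, roots are adjacent only to first ports, and the first ports form a stable set. Suppose that $G_0\cup G_\Gamma$ has a rooted $H$-minor.

Consider a $C$-route $Q_{xy}$ that lies in $G_0$. Since $C$ is not a triangle, it contains at least two first ports, and hence a second port. Call it \emph{short} if it contains only one second port. A short route has the form $x\,t_1s_2w_1\,y$. Then $xtswyx$ is a closed walk of length 5 in $C$, so it is $C$ itself.

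Suppose that $\Gamma$ is passive. Then all $C$-routes lie in $G_0$. None is short, since in the notation above both neighbors $t_1,w_1$ of $s$ would be owned by $x$ or $y$, leaving no route for $sw$. Each of the $2k+1$ routes thus has at least two ports of each kind, while each port lies on at most two of them. So they cover all $4k+2$ ports. But a root in $\Gamma-u$ owns one of these, a contradiction.

By Lemma~\ref{tail}, $\Gamma$ is active. Consider the $k$ disjoint routes of the perfect matching of $C-u$. They avoid $u$, $u_1$ and the detour. Hence they lie in $G_0$, and they cover all first ports except $u_1$. It follows that the detour cannot end at $u$. So it joins $u_1$ to $u_2$, and contains a second port besides $u_2$. At most $2k-1$ second ports remain for the $k$ routes, so one of these routes is short. Then $C$ is a 5-cycle, one end of this route is adjacent to $u$ in $C$, and the route contains $u_1$, a contradiction.
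\end{proof}

This fails for a triangle: attaching a triangle at one vertex preserves contractibility~\cite[Lemma~4.1]{KPR}. We can recover it by attaching three tails and altering one standard path.

\begin{theorem}\label{triangle}
Let $H$ consist of a triangle $xyz$ and pairwise disjoint tails $\Gamma_x,\Gamma_y,\Gamma_z$ at $x,y,z$. Then $H$ is not contractible.
\end{theorem}

\begin{proof}
Use the schemes of Section~\ref{tail-sec} on the tails, together with
\[
P_{xy}=x\,y_1x_2y_2x_1\,y,\qquad
P_{xz}=x\,z_1x_2z_2x_1\,z,\qquad
P_{yz}=y\,z_2y_2z_1y_1\,z .
\]
Call the union of these three paths the \emph{core}. Its neighborhoods are
\[
\begin{array}{lll}
x:\ y_1,z_1 & y:\ x_1,z_2 & z:\ x_1,y_1\\
x_1:\ y,z,y_2,z_2 & y_1:\ x,z,x_2,z_1 & z_1:\ x,x_2,y_1,y_2\\
x_2:\ y_1,y_2,z_1,z_2\quad & y_2:\ x_1,x_2,z_1,z_2\quad & z_2:\ y,x_1,x_2,y_2 .
\end{array}
\]
The core has an automorphism $\sigma$ that interchanges $x$ with $y$, $x_i$ with $y_i$, and $z_1$ with $z_2$.

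Suppose that there is a rooted $H$-minor. Let $X,Y,Z$ be the disjoint sets of vertices owned by roots in $\Gamma_x,\Gamma_y,\Gamma_z$. Call $x$ active if $\Gamma_x$ is. Otherwise $\Gamma_x$ is passive by Lemma~\ref{tail}, and some port of $x$ is \emph{lost}, that is, owned by a root in $\Gamma_x-x$. In both cases $X$ contains a port of $x$. We use the same terms for $y$ and $z$.

If $x$ is active, then $x_1\in X$ and there is a detour $R_x$ within $X$. It lies in the core, because passing through another tail would require both ports of $y$ or both ports of $z$. Its internal vertices are therefore ports of $y$ and $z$. The analogous statements hold for $R_y$ and $R_z$.

\medskip\noindent
\emph{None of $x,y,z$ is active.}
The three routes of the triangle lie in the core and avoid the lost ports. Some neighbor of $z$ is not lost, so using $\sigma$ we may assume that $x_2$ is lost. Then $Q_{xy}$ contains $y_2$, so $y_1$ is lost. Hence $Q_{xy}$ contains $z_1$, so $z_2$ is lost. Now $x_1$ is the only available neighbor of $y$ and of $z$. It lies on all three routes, which is impossible.

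\medskip\noindent
\emph{Exactly one is active.}
The route joining the other two roots lies in the core. If $x$ is active, then $Q_{yz}$ avoids $x_1$, so it contains $z_2$ and $y_1$. If $y$ is active, then $Q_{xz}$ avoids $y_1$, so it contains $z_1$ and $x_1$. If $z$ is active, then $Q_{xy}$ avoids $z_1$, so it begins with $x\,y_1x_2$. Each time, the route contains one port of each of its ends, and the other ports of its ends are lost. This leaves no internal vertex for the detour.

\medskip\noindent
\emph{Both $x$ and $y$ are active.}
Suppose that $R_x$ starts at $x$. It continues to $z_1$, so $z_2\in Z$. Then $R_y$ cannot end at $y$, so it joins $y_1$ to $y_2$ and contains $x_2$. Now $R_x$ cannot continue from $z_1$. Thus $R_x$ joins $x_1$ to $x_2$. The image of this argument under $\sigma$ shows that $R_y$ joins $y_1$ to $y_2$. It follows that $R_x$ contains $z_2$ and $R_y$ contains $z_1$, although one of these ports is in $Z$.

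\medskip\noindent
\emph{Both $x$ and $z$ are active, and $y$ is not.}
The detour $R_x$ either is $x\,y_1x_2$ or joins $x_1$ to $x_2$. So both ports of $x$ are in $X$. Hence $R_z$ contains a port of $y$, and the other port of $y$ is in $Y$. The only possible internal vertex of $R_x$ is now $z_2$. Both neighbors of $y$ in the core are then in $X$. Since $\Gamma_y$ is passive, there is no route $Q_{yz}$.

\medskip\noindent
\emph{Both $y$ and $z$ are active.}
If $R_z$ contains no port of $x$, then it is $z_1y_2z_2$. In that case $R_y$ must begin with $y\,x_1$, and it cannot continue. So $R_z$ contains a port of $x$, and the other is in $X$. This forces $R_y=y\,z_2y_2$. Then $R_z$ must begin with $z\,x_1$, and it cannot continue.
\end{proof}

\section{Theta graphs and minimum degree}\label{degree-sec}

We now find the forbidden subgraphs. An ear $R$ of a connected bipartite subgraph $F$ is \emph{breaking} if $F\cup R$ is not bipartite. The relation between odd and skewed Theta graphs is studied by Benchetrit and Seb\H{o}~\cite{BS}; here we must also keep track of triangles.

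\begin{lemma}\label{ear}
Suppose that $H$ contains no triangle-free skewed Theta graph, and let $\Theta\subseteq H$ be an odd Theta graph. Then every breaking ear of $\Theta$ is a single edge, whose ends are adjacent in $\Theta$ to the same branch vertex.
\end{lemma}

\begin{proof}
Let $\Theta$ have branch vertices $p,q$ and paths $P_1,P_2,P_3$, and let $R$ be a breaking ear with ends $x,y$.

Suppose that $x$ and $y$ both lie on $P_1$. Replacing the part of $P_1$ between them by $R$ gives a $p,q$-path $P$ of even length. The skewed Theta graph $P\cup P_2\cup P_3$ contains a triangle, so $P$ has length 2 and, say, $P_2$ is the edge $pq$. If $R=P$, then $R\cup P_1\cup P_3$ is skewed and triangle-free. So $R$ is one edge of $P$, and the conclusion holds.

Otherwise we may assume that $x$ is internal to $P_1$, that $y$ is internal to $P_2$, and that $p$ and $y$ lie in different parts. The cycle $P_2\cup P_3$ provides two $p,y$-paths of odd length. Following $P_1$ from $p$ to $x$ and then $R$ provides one of even length. The union of these paths contains a triangle, so $R$ is an edge and $px,py\in E(\Theta)$.
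\end{proof}

The next two lemmas use P\'osa's rotations: if $v_0v_1\dots v_r$ is a longest path and $v_0v_j$ is an edge, then $v_{j-1}\dots v_0v_j\dots v_r$ is also a longest path. We say that $v_i$ has \emph{position} $i$ on $v_0v_1\dots v_r$.

\begin{lemma}\label{three}
A triangle-free graph of minimum degree at least 3 contains an odd or skewed Theta graph.
\end{lemma}

\begin{proof}
Suppose not. Then no odd cycle has an ear of odd length. Let $v_0\dots v_r$ be a longest path. Neighbors of $v_0$ in positions $1<i<j$ yield a Theta graph with paths of lengths $1$, $i$ and $j-i+1$, so $i$ is even and $j$ is odd. Thus the first vertex of any longest path has exactly three neighbors, in positions of this form.

The cycles $D=v_0v_1\dots v_iv_0$ and $D'=v_0v_i\dots v_jv_0$ are odd, and $j\ge i+3$ as there is no triangle. On the rotated path starting at $v_{j-1}$, its neighbor $v_j$ has the odd position $j$. So $v_{j-1}$ has a neighbor $v_l$ with $0\le l\le j-3$. If $l=0$ or $l\ge i$, then $v_lv_{j-1}$ is a chord of $D'$. Otherwise $v_lv_{j-1}v_jv_0$ is an ear of $D$ of length 3. Both are impossible.
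\end{proof}

\begin{lemma}\label{four}
A 2-connected graph with minimum degree at least 4 and at least 7 vertices contains a triangle-free Theta graph that is odd or skewed.
\end{lemma}

\begin{proof}
Suppose not. Then whenever a chord divides a cycle into two paths of length at least 3, both lengths are even. Let $v_0\dots v_r$ be a longest path. If the gaps between the positions of three neighbors of $v_0$ are both at least 2, it follows that both gaps are odd.

Take any four neighbors of $v_0$, with successive gaps $g_1,g_2,g_3$. If $g_1\ge2$, then $g_1$ and $g_2+g_3$ are odd. Also $g_2$ is odd, whether or not it equals 1. So $g_3$ is even, and the gaps $g_1+g_2$ and $g_3$ give a contradiction. Hence $g_1=1$, and similarly $g_3=1$. As the four neighbors were arbitrary, the first vertex of any longest path has exactly four neighbors, in positions $1,2,j,j+1$ for some $j\ge3$.

Suppose that $j\ge4$. The rotated path starting at $v_{j-1}$ shows that $v_{j-1}$ is adjacent to $v_0$ or $v_{j+1}$, and hence to $v_{j+1}$. The one starting at $v_j$ shows that $v_j$ is adjacent to $v_{j-2}$. The chord $v_0v_j$ now divides the cycle
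\[
v_0v_1\dots v_{j-2}v_jv_{j-1}v_{j+1}v_0
\]
into paths of lengths $j-1$ and 3, a contradiction.

So $j=3$ for every longest path. By rotating, we see that all neighbors of $v_0,v_1,v_2,v_3$ lie in $\{v_0,\dots,v_4\}$. Then $v_4$ is a cut-vertex, a contradiction.
\end{proof}

\begin{prop}\label{twoconn}
A 2-connected non-bipartite graph $H$ with minimum degree at least 4 and at least 7 vertices contains a triangle-free skewed Theta graph.
\end{prop}

\begin{proof}
Suppose not. By Lemma~\ref{four}, $H$ contains an odd Theta graph $\Theta_0$. Let $F$ be a maximal 2-connected bipartite subgraph containing $\Theta_0$. Every ear of $F$ is breaking. By Menger's theorem, it extends within $F$ to a breaking ear of any given odd Theta graph in $F$. By Lemma~\ref{ear} it is a single edge, so $F$ is spanning.

Call the edges of $H$ that are not in $F$ \emph{extra}, and let $S\ne\emptyset$ be the set of their ends. The ends of an extra edge lie in the same part of $F$, and Lemma~\ref{ear} also gives the following.
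\begin{quote}
$(\dagger)$ In each odd Theta graph in $F$, both ends of each extra edge are neighbors of the branch vertex in the opposite part.
\end{quote}

We claim that no path in $F$ contains $S$ and has an end that is not in $S$. Otherwise, extend it at that end as far as possible in $F$. The new end $w$ is not in $S$, so it has four neighbors $t_1,t_2,t_3,t_4$ in $F$, in this order along the path. Any three of them give an odd Theta graph, whose branch vertices are $w$ and the middle one of the three. No vertex belongs to all four triples, so by $(\dagger)$ every extra edge lies in the part containing $w$. Since $w\notin S$, the ends of an extra edge are the two neighbors of $t_2$ on the path. They are also the two neighbors of $t_3$ on the path, which is impossible. This proves the claim.

Let $p,q$ be the branch vertices of $\Theta_0$. By $(\dagger)$, $S\subseteq V(\Theta_0)$ and $|S|\le6$. Suppose that $pq\in E(\Theta_0)$, so that $\Theta_0$ has a spanning cycle. As $F$ is connected and has at least 7 vertices, some vertex not in $S$ lies on this cycle or has a neighbor on it. This contradicts the claim.

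Thus all three paths of $\Theta_0$ have length at least 3. Each neighbor of $q$ in $\Theta_0$ is then an end of a spanning path of $\Theta_0$, so by the claim all three are in $S$. By $(\dagger)$ we can name them $x,y,z$ so that $xy$ and $yz$ are extra edges. Now $(\Theta_0-q)+xy+yz$ is a triangle-free skewed Theta graph with branch vertices $p$ and $y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $H$ is bipartite, apply Theorem~\ref{bipartite}. Suppose that $H$ is contractible and not bipartite. By Theorem~\ref{known}, it contains no triangle-free skewed Theta graph.

Under hypothesis~2, $H$ has a long odd cycle $C$, and by Lemma~\ref{three} it has an odd Theta graph $\Theta$. By Theorem~\ref{long} they share at least two vertices, so $C$ decomposes into edges and ears of $\Theta$. One of these ears is breaking, since $C$ is odd. Lemma~\ref{ear} then yields a triangle, a contradiction.

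Under hypothesis~1, Proposition~\ref{twoconn} shows that $H$ has a cut-vertex, and hence at least two leaf-blocks. We observe that a leaf-block with no long odd cycle contains an odd Theta graph. Indeed, all its vertices except the cut-vertex have degree at least 4 in the block, so it is bipartite by Theorem~\ref{maffray}. The far end of a maximal path in the block starting at the cut-vertex has three neighbors on that path, and these give the Theta graph.

Suppose that $H$ has a long odd cycle $C$. Choose a leaf-block that does not contain $C$; it meets $C$ in at most one vertex. By Theorem~\ref{known}.3 it has no long odd cycle. So it contains an odd Theta graph, contrary to Theorem~\ref{long}.

Hence $H$ has no long odd cycle, every leaf-block contains an odd Theta graph, and some block $D$ is $K_4$ or $K_{1,1,n}$. Each vertex $w$ of degree at most 3 in $D$ is a cut-vertex of $H$. Following a path from $w$ away from $D$ to a leaf-block, we find a tail at $w$ that meets $D$ only in $w$. The tails at different vertices of $D$ are disjoint.

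If $D$ is $K_4$, or $K_{1,1,n}$ with $n\le2$, then all three vertices of a triangle of $D$ have such tails. If $D=K_{1,1,n}$ with $n\ge3$, let $x,y$ be its dominating vertices and let $a,b,z$ be three others. Extend the tails at $a$ and $b$ by the edges $ax$ and $by$. We then have disjoint tails at the vertices of the triangle $xyz$. In both cases Theorem~\ref{triangle} gives a contradiction.
\end{proof}

\section{Open questions}\label{question-sec}

Theorem~\ref{main} falls short of the full characterization asked for in~\cite{KPR}. Our methods do not answer the following questions.

\begin{enumerate}
\item Which of $K_5$ and the four graphs obtained from $K_6$ by removing a matching are contractible?
\item Is every sufficiently large connected contractible graph of minimum degree 3 bipartite? A test case is a bipartite graph with a $K_4$ attached at one vertex.
\item Is a Theta graph with exactly one path of odd length contractible? What about an odd cycle and an even cycle sharing one vertex?
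\end{enumerate}

\end{document}
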